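\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the existence of Furstenberg maps for CAT(0) targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact second countable group $G$ act on a CAT(0) space $X$ of finite telescopic dimension, preserving no flat. Bader, Duchesne and L\'ecureux proved that every $G$-boundary maps equivariantly to $\bd X$. We give a short self-contained proof, based on Jung's inequality and the Legendre transform.
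\end{abstract}
\maketitle

\section{Introduction}

Since the work of H.~Furstenberg \cite{Fur63} and G.~Margulis \cite{Mar91}, many proofs of rigidity begin with an equivariant map from a measurable boundary of a group to the geometric boundary of a space on which it acts. The spaces considered here are complete CAT(0) spaces of \emph{finite telescopic dimension} \cite{CL10}: the geometric dimensions of their asymptotic cones are bounded. They need not be proper, and they include Euclidean buildings and finite-dimensional cube complexes. A \emph{flat} is a subset isometric to $\R^k$ for some $k\geq0$.

Our aim is a simpler proof of the following result of U.~Bader, B.~Duchesne and J.~L\'ecureux.

\begin{theorem}[{\cite[Theorem 1.1]{BDL16}}]\label{main}
Suppose that a locally compact second countable group $G$ acts continuously and isometrically on a complete CAT(0) space $X$ of finite telescopic dimension, and preserves no flat. Then every $G$-boundary $(B,\nu)$ admits a measurable $G$-map $B\to\bd X$.
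\end{theorem}

A $G$-boundary has two properties, amenability and relative metric ergodicity (see \S\ref{boundaries}), and the proof in \cite{BDL16} has two corresponding halves. First, B.~Duchesne's equivariant Adams--Ballmann theorem \cite[Theorem 1.8]{Duc13} gives either the desired map or an equivariant family of flats $(E_b)_{b\in B}$. Then the second possibility is excluded by examining four relative positions of two flats, with the help of measurable fields of Tits boundaries, of subspheres and of subflats. The extension to cocycles by F.~Sarti and A.~Savini \cite{SS} follows the same scheme.

We keep the two halves and shorten both. The whole case analysis is replaced by the following statement, which requires no minimality and no bound on the dimension.

\begin{theorem}\label{flats}
Let a locally compact second countable group $G$ act continuously and isometrically on a complete separable CAT(0) space $X$, and let $B$ be a $G$-boundary. Every measurable $G$-map from $B$ to the set of flats of $X$ is essentially constant.
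\end{theorem}

The idea is to compare the convex functions $d(\cdot,E_c)|_{E_b}$, for varying $c$, through their Legendre transforms. Moving the origin of $E_b$ adds the same linear form to all the transforms, so their differences are canonical. Relative metric ergodicity then shows that $d(\cdot,E_c)|_{E_b}$ does not depend on $c$, and this forces it to vanish.

For the first half, we prove the case of Duchesne's theorem that is needed (Theorem \ref{AB}) rather than quote it. The plan, which is to average horofunctions on a minimal convex set, is that of S.~Adams and W.~Ballmann \cite{AB98}, as developed in \cite{CL10,AH14,Duc13}. In finite telescopic dimension it has relied on gradient flows, the Karlsson--Margulis theorem \cite{KM99}, centers in finite-dimensional CAT(1) spaces \cite{BL05}, and inner points \cite{LS07} of asymptotic cones. None of these is used here. Apart from textbook material, we quote only the large-scale Jung inequality, which is an equivalent definition of telescopic dimension.

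Appendix \ref{pairs}, which is not needed for Theorem \ref{main}, recovers the version for boundary pairs that is also proved in \cite{BDL16}.

\section{CAT(0) geometry}\label{geometry}

All CAT(0) spaces are complete, and $o$ denotes a base point. We use the convexity of the metric and the Bruhat--Tits inequality
\begin{equation}\label{BT}
d(z,m)^2\leq \tfrac12 d(z,x)^2+\tfrac12 d(z,y)^2-\tfrac14 d(x,y)^2,
\end{equation}
where $m$ is the midpoint of $[x,y]$. The projection $\pi_C$ to a non-empty closed convex set $C$ is $1$-Lipschitz, and by \cite[II.2.4]{BH99}
\begin{equation}\label{proj}
d(\pi_Cx,y)^2\leq d(x,y)^2-d(x,C)^2\qquad\text{for } y\in C.
\end{equation}

\subsection{Jung's inequality}
If $X$ has finite telescopic dimension, then by \cite[Theorem 1.3]{CL10} there are constants $\kappa<1/\sqrt2$ and $\lambda$ such that the circumradius of every bounded set $S\subset X$ satisfies
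\begin{equation}\label{Jung}
\rad(S)\leq\kappa\diam(S)+\lambda.
\end{equation}
Projecting centers shows that closed convex subsets inherit \eqref{Jung}. In the rest of this section, $X$ is a separable CAT(0) space satisfying \eqref{Jung}.

\begin{lemma}\label{acute}
There are $\eps,r_0>0$ with the following property. Let $r\geq r_0$, and let $S$ be a non-empty set of points at distance at least $r$ from $o$, whose pairwise comparison angles at $o$ are at most $\pi/2+\eps$. Then some $z$ with $d(o,z)\leq 2r$ satisfies $d(z,y)\leq d(o,y)-\eps r$ for all $y\in S$.
\end{lemma}

\begin{proof}
Choose $\eps$ and $r_0$ so that $\kappa(\sqrt2+\eps)r+\lambda<(1-\eps)r$ for $r\geq r_0$. The points at distance $r$ from $o$ on the segments $[o,y]$, $y\in S$, form a set of diameter at most $(\sqrt2+\eps)r$. By \eqref{Jung}, some $z$ is within $(1-\eps)r$ of all of them. Now apply the triangle inequality.
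\end{proof}

\subsection{Convex functions and points at infinity}
The next lemma is well known, compare \cite[\S3.1]{KLM09} and \cite[\S4.1]{CL10}.

\begin{lemma}\label{steep}
Let $f\colon X\to\R$ be convex and Lipschitz, and assume that
\[s=s(f):=\limsup_{d(o,x)\to\infty}\frac{-f(x)}{d(o,x)}>0.\]
Then all sequences realizing this upper limit converge to the same point $\eta(f)\in\bd X$. Every ray $\gamma$ ending at $\eta(f)$ satisfies $f(\gamma(t))\leq f(\gamma(0))-st$.
\end{lemma}

Neither $s$ nor the class of these sequences changes if we move $o$ or modify $f$ by a bounded amount. The same is therefore true of $\eta(f)$.

\begin{proof}
Assume $f(o)=0$. Let $(x_n)$ be such a sequence and $\gamma_n$ the geodesic from $o$ to $x_n$. By convexity, $\limsup_n f(\gamma_n(r))\leq-sr$ for each $r$. Given $s'>s$, there is $K$ with $f\geq-s'd(o,\cdot)-K$. So the midpoint $m_{nl}$ of $\gamma_n(r)$ and $\gamma_l(r)$ satisfies $\liminf_{n,l}d(o,m_{nl})\geq(sr-K)/s'$. For $t>0$ and $r\geq\max(t,K/s)$, convexity of the metric and \eqref{BT} give
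\[\limsup_{n,l}\frac{d(\gamma_n(t),\gamma_l(t))^2}{t^2}\leq\limsup_{n,l}\frac{d(\gamma_n(r),\gamma_l(r))^2}{r^2}\leq4-4\Big(\frac{s-K/r}{s'}\Big)^2.\]
Letting $r\to\infty$ and then $s'\to s$, we see that $\gamma_n$ converges to a ray $\gamma$, and $f(\gamma(t))\leq-st$. Interlacing two sequences shows that the limit is unique. Finally, $o$ was arbitrary.
\end{proof}

Let $F$ be a continuous convex function on a non-empty closed convex subset of $X$, and let $\Min F$ be its set of minimizers. For $t>\inf F\geq-\infty$, let $Z_t$ be the closure of $\{F<t\}$. Put
\begin{equation}\label{tilde}
\tilde F(x)=\limsup_{t\downarrow\inf F}\big(d(x,Z_t)-d(o,Z_t)\big).
\end{equation}
This function is convex and $1$-Lipschitz on $X$. The idea of estimating the slope of such a function by Jung's inequality is due to P.-E.~Caprace and A.~Lytchak \cite{CL10}.

\begin{proposition}\label{nomin}
For every $x\in X$ we have $d(x,Z_t)\to d(x,\Min F)\in[0,\infty]$ as $t\downarrow\inf F$. If $\Min F=\emptyset$, then $s(\tilde F)>0$. In that case the point $\xi(F):=\eta(\tilde F)$ satisfies $\xi(F\circ g^{-1}+a)=g\xi(F)$ for all isometries $g$ of $X$ and all $a\in\R$.
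\end{proposition}

\begin{proof}
Let $y_t$ be the projection of $o$ to $Z_t$. For $u<t$, \eqref{proj} gives
\[d(y_u,y_t)^2\leq d(o,y_u)^2-d(o,y_t)^2.\]
If $d(o,y_t)$ stays bounded, then $(y_t)$ is Cauchy and converges to a point of $\bigcap Z_t=\Min F$. As $o$ is arbitrary, the first claim follows.

If $\Min F=\emptyset$, then $d(o,y_t)\to\infty$, and by the same inequality the comparison angles $\overline\angle_o(y_u,y_t)$ are at most $\pi/2$. For each $r\geq r_0$, Lemma \ref{acute} gives $z$ with $d(o,z)\leq2r$ and $\tilde F(z)\leq-\eps r$. Hence $s(\tilde F)\geq\eps/2$. For the last claim, adding a constant to $F$ does not change $\tilde F$, and replacing $o$ by $o'$ changes $\tilde F$ by at most $d(o,o')$.
\end{proof}

\subsection{Averages of horofunctions}
Let $L$ be the space of $1$-Lipschitz functions on $X$ modulo constants; we use the representatives vanishing at $o$. It is compact and metrizable for pointwise convergence. Let $\widehat X\subset L$ be the closure of $\{d(\cdot,y)-d(o,y)\mid y\in X\}$. Its elements are convex.

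\begin{lemma}\label{nonconstant}
If $0\in\widehat X$, then $X$ is a point.
\end{lemma}

\begin{proof}
Let $d(\cdot,y_n)-d(o,y_n)\to0$. We may assume that $d(o,y_n)\to R\in[0,\infty]$. If $R=\infty$, the law of cosines gives $\overline\angle_o(x,y_n)\to\pi/2$ for each $x\neq o$. So Lemma \ref{acute} applies to a subsequence, along which $d(z,y_n)-d(o,y_n)\leq-\eps r_0$, a contradiction. Thus $R<\infty$, and \eqref{BT} with $z=y_n$ gives $R^2\leq R^2-\frac14d(x,y)^2$ for all $x,y$.
\end{proof}

For $h\in L$, put $\psi_h(x)=\inf\{h(y)-h(x)\mid d(x,y)\leq1\}$. This function is $2$-Lipschitz with values in $[-1,0]$. It is a substitute at unit scale for the absolute gradient, and the next proposition takes the place of the splitting result of \cite[\S4.4]{CL10}.

\begin{proposition}\label{average}
Assume that $X$ does not split as $\R\times X'$. For $\mu\in\Prob(\widehat X)$, define the Lipschitz functions
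\[\Phi_\mu=\int h\,d\mu(h),\qquad \Psi_\mu=\int\big(e^{\psi_h}+e^{\psi_{-h}}\big)\,d\mu(h).\]
Then $\Phi_\mu$ is convex. If $\Phi_\mu$ is constant, then $\Psi_\mu$ is convex. If both are constant, then $X$ is a point.
\end{proposition}

\begin{proof}
The first claim is clear. If $\Phi_\mu$ is constant, the midpoint inequality for a given pair of points is an equality for almost every $h$. By separability, almost every $h$ is affine on all geodesics. For such $h$ the functions $\psi_{\pm h}$ are convex: if $y,y'$ are within distance $1$ of $x,x'$ respectively, then the midpoint of $[y,y']$ is within distance $1$ of that of $[x,x']$. So $\Psi_\mu$ is convex.

If $\Psi_\mu$ is constant too, the same argument and the strict convexity of the exponential show that $\psi_h$ and $\psi_{-h}$ are constant for almost every $h$. Fix such an affine $h$ and write $\psi_h=-a$. For each $x$, the function
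\[r\mapsto\inf\{h(y)-h(x)\mid d(x,y)\leq r\}\]
is convex. By induction it equals $-ar$ for integers $r\geq0$, and hence it does so for all $r\geq0$. Thus $a$ is the best Lipschitz constant of $h$.

Suppose that $X$ is not a point. Then $a>0$ by Lemma \ref{nonconstant}, and $s(h)=a$. Likewise $s(-h)=a$, since $-h$ has the same Lipschitz constant. Let $\gamma_\pm$ be the rays from a point $x$ to $\eta(\pm h)$. Lemma \ref{steep} gives $h(\gamma_-(t))-h(\gamma_+(t))\geq2at$, so $d(\gamma_-(t),\gamma_+(t))=2t$. Thus every point lies on a line from $\eta(-h)$ to $\eta(h)$. These lines are parallel, so $X$ splits as $\R\times X'$ by \cite[II.2.14]{BH99}, a contradiction.
\end{proof}

\section{Measurable families and relative metric ergodicity}

From now on $G$ is a locally compact second countable group acting continuously and isometrically on a separable CAT(0) space $X$. We fix a dense sequence $Q=(q_n)$ in $X$.

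\subsection{Families of convex sets}\label{families}
A \emph{$G$-space} $(B,\nu)$ is a standard Borel space with a Borel action and a quasi-invariant probability measure. A \emph{$G$-map} is a $\nu$-measurable map that commutes almost everywhere with each $g\in G$. If its target is standard Borel with a Borel action, it can be modified on a null set to become Borel and strictly equivariant on an invariant conull Borel set \cite[Proposition B.5]{Zim84}.

The functions $C\mapsto d(x,C)$ generate a standard Borel structure on the set of non-empty closed subsets of $X$ \cite[\S12.C]{Kec95}. The convex sets, being those for which $d(\cdot,C)$ is convex, form a Borel subset. On it $C\mapsto\pi_Cx$ is Borel: by \eqref{proj}, $\pi_Cx$ is the limit, as $j\to\infty$, of the first $q\in Q$ with $d(q,C)<1/j$ and $d(x,q)<d(x,C)+1/j$. The Gram--Schmidt process, applied to the dense sequence $(\pi_Cq_n)$ with origin $\pi_Co$, involves only distances. It shows that flats form a Borel set, and it provides each flat with Euclidean coordinates in a Borel way.

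\begin{definition}
A \emph{convex family} over $B$ is a $G$-map $b\mapsto C_b$ to the non-empty closed convex subsets of $X$, taken up to null sets. We write $\pi_b=\pi_{C_b}$. An \emph{invariant convex function} on this family consists of continuous convex functions $F_b\colon C_b\to\R$ such that
\begin{itemize}
\item $b\mapsto F_b(\pi_bx)$ is measurable for each $x\in X$;
\item for each $g$ and almost every $b$, the difference $F_{gb}\circ g-F_b$ is constant on $C_b$.
\end{itemize}
We call it \emph{constant} if almost every $F_b$ is constant.
\end{definition}

\subsection{Boundaries}\label{boundaries}
We use amenability of a $G$-space $B$ in the following form. Let $G$ act continuously on a compact metrizable space $K$, and let $b\mapsto K_b$ be a $G$-map to its non-empty closed subsets. Then there is a $G$-map $b\mapsto\mu_b\in\Prob(K)$ with $\mu_b(K_b)=1$. This is Zimmer's definition \cite[4.3.1]{Zim84}, applied to the convex sets $\Prob(K_b)$.

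A \emph{metric $G$-field} over $B$ consists of complete metric spaces $M_b$, sequences $(x_b^n)_n$ in $M_b$ that are dense for almost every $b$, and a cocycle of isometries $g\colon M_b\to M_{gb}$. The distances $d(x^n_b,x^m_b)$ and $d(gx_b^n,x_{gb}^m)$ are required to be measurable in $b$ and in $(g,b)$ respectively. The following notions are due to U.~Bader and A.~Furman \cite{BF14}; we take them in the form used in \cite{BDL16}.

\begin{definition}
Let $(B,\nu)$ and $(B',\nu')$ be $G$-spaces. The projection $B\times B'\to B$ is \emph{relatively metrically ergodic} if, for every metric $G$-field over $B$, every equivariant map $(b,c)\mapsto\varphi(b,c)\in M_b$ with all $d(\varphi(b,c),x_b^n)$ measurable is essentially independent of $c$. We call $(B,B')$ a \emph{boundary pair} if both spaces are amenable and both projections of $B\times B'$ are relatively metrically ergodic. We call $B$ a \emph{$G$-boundary} if $(B,B)$ is a boundary pair.
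\end{definition}

Fields appear only in the proof of the next lemma.

\begin{lemma}\label{pseudo}
Let $B\times B'\to B$ be relatively metrically ergodic. Let $(\rho_b)_{b\in B}$ be pseudometrics on $B'$ such that $\rho_b(c,c')$ is a $G$-invariant Borel function of $(b,c,c')$. Assume that for almost every $b$ some conull set $W_b\subset B'$ is $\rho_b$-separable. Then $\rho_b(c,c')=0$ for almost every $(b,c,c')$.
\end{lemma}

\begin{proof}
Let $S_b$ be the set of $c$ such that every $\rho_b$-ball of positive radius around $c$ has positive measure. The relation $c\in S_b$ is Borel and invariant. For almost every $b$ the set $S_b$ is separable and conull, since it lies in the closure of $W_b$ and countably many null balls cover $W_b\setminus S_b$. Let $M_b$ be the complete metric space defined by $(S_b,\rho_b)$. Each $g$ induces an isometry $M_b\to M_{gb}$.

For almost every $b$, almost every sequence $(c_n)\in(B')^\N$ lies in $S_b$ and satisfies $\inf_n\rho_b(\cdot,c_n)=0$ almost everywhere, so that it is dense in $S_b$. By Fubini's theorem, one sequence works for almost all $b$. It makes $(M_b)$ a metric $G$-field. Apply the definition to $\varphi(b,c)=c$.
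\end{proof}

Taking $\rho_b(c,c')=|1_A(c)-1_A(c')|$ for an invariant Borel set $A$ shows that $B'$ is ergodic.

\section{Furstenberg maps}

\subsection{Amenability produces flats}
The following is essentially the case of a constant field in \cite[Theorem 1.8]{Duc13}.

\begin{theorem}\label{AB}
Assume that $X$ satisfies \eqref{Jung}. Let $B$ be an amenable ergodic $G$-space with no $G$-map to $\bd X$. Then there is a convex family of flats over $B$ on which every invariant convex function is constant.
\end{theorem}

\begin{proof}
\emph{Step 1: if $(F_b)$ is an invariant convex function on a convex family, then $(\Min F_b)$ is a convex family.} The distance from $x$ to $\{F_b<t\}$ equals
\[\inf\{d(x,\pi_bq)\mid q\in Q,\ F_b(\pi_bq)<t\}.\]
It is measurable in $b$ and left-continuous in $t$, so limits in $t$ may be computed along the rationals. Hence $\tilde F_b(x)$ and $d(x,\Min F_b)$ are measurable in $b$, by \eqref{tilde} and Proposition \ref{nomin}. By ergodicity, if the claim fails then $\Min F_b$ is almost always empty. In that case $s(\tilde F_b)$ can be computed on $Q$, and $\xi(F_b)$ is the limit, as $j\to\infty$, of the first $q\in Q$ with
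\[d(o,q)>j\quad\text{and}\quad-\tilde F_b(q)/d(o,q)>s(\tilde F_b)-1/j.\]
So $b\mapsto\xi(F_b)$ is measurable. It is a $G$-map by Proposition \ref{nomin}, contrary to our assumption.

\smallskip
\emph{Step 2: there is a minimal convex family.} The bounded quantity
\[I(C)=\int_B\sum_n2^{-n}\arctan d(q_n,C_b)\,d\nu(b)\]
increases strictly when $C$ is replaced by a smaller convex family. Start with $C^0_b=X$, and choose $C^{k+1}\subset C^k$ so that $I(C^{k+1})$ is within $2^{-k}$ of the supremum of $I$ over the subfamilies of $C^k$. The formula
\[F_b=\sum_k2^{-k}\big(d(\cdot,C_b^k)-d(o,C_b^k)\big)\]
defines an invariant convex function on $C^0$. Its set of minimizers is $C_b:=\bigcap_kC_b^k$. Indeed, points of $C_b$ minimize every term, while projecting $x\notin C_b$ to the first $C_b^k$ that misses it decreases one term and increases none. By Step 1, $C$ is a convex family. Any subfamily $C'\subset C$ satisfies $I(C')\leq I(C^{k+1})+2^{-k}\leq I(C)+2^{-k}$ for all $k$, so $C'=C$. By Step 1 again, every invariant convex function on $C$ is constant.

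\smallskip
\emph{Step 3: almost every $C_b$ is a flat.} By \cite[II.6.15]{BH99}, $C_b=H_b\times Y_b$, where $H_b$ is a Hilbert space and the slices $H_b\times\{y\}$ are the orbits of the Clifford translations, that is, of the isometries of $C_b$ with constant displacement. In particular $Y_b$ has no factor $\R$. It is separable and satisfies \eqref{Jung}. Let $p_b\colon X\to C_b\to Y_b$ be the projection, and put
\[\delta_b(x,y)=d(p_bx,p_by)=\inf\{d(\tau\pi_bx,\pi_by)\mid\tau\text{ a Clifford translation of }C_b\}.\]
Then $\delta_{gb}(gx,gy)=\delta_b(x,y)$. To check measurability in $b$, encode $\tau$ by the sequence $u_n=\tau\pi_bq_n$. The possible codes are the dense sequences in $C_b$ with $d(u_n,u_m)=d(\pi_bq_n,\pi_bq_m)$ and with $d(u_n,\pi_bq_n)$ independent of $n$. These are Borel conditions on $(b,u)$. So the sets $\{b\mid\delta_b(q_n,q_m)<t\}$ are analytic, hence measurable \cite[21.10]{Kec95}.

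Composition with $p_b$ identifies $\widehat{Y_b}$ with the closure in $L$ of the classes of the functions $\delta_b(\cdot,q)$, $q\in Q$. Amenability gives a $G$-map $b\mapsto\mu_b\in\Prob(L)$ with $\mu_b(\widehat{Y_b})=1$. The functions $\Phi_{\mu_b}\circ p_b$ and $\Psi_{\mu_b}\circ p_b$ are equivariant up to constants. They are measurable in $b$, because the infima defining $\psi_{\pm h}(p_bx)$ may be taken over the points $p_bq$ with $q\in Q$ and $\delta_b(x,q)<1$.

Now apply Proposition \ref{average} to $Y_b$. The first function is convex on $C_b$, hence constant by Step 2. So the second is convex, hence constant too. Thus $Y_b$ is a point and $C_b$ is a Hilbert space. Its dimension is finite by \eqref{Jung}, since an infinite orthogonal set of vectors of length $r$ has radius $r$ and diameter $\sqrt2\,r$.
\end{proof}

\subsection{Families of flats are constant}
Let $f\colon\R^k\to\R$ be convex and $1$-Lipschitz. Its Legendre transform is $f^*(p)=\sup_v(\langle p,v\rangle-f(v))$. The closure $D(f)$ of $\{f^*<\infty\}$ is a non-empty compact convex subset of the unit ball, with support function $v\mapsto\lim_nf(nv)/n$. On the relative interior $D^\circ$ of $D(f)$ the function $f^*$ is finite and continuous, and
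\begin{equation}\label{inversion}
f(v)=\sup_{p\in D^\circ}\big(\langle p,v\rangle-f^*(p)\big).
\end{equation}
See \cite[Theorems 6.3, 10.1, 12.2, 13.3 and Corollary 12.2.2]{Roc70}. If $f_1(Av+w)=f(v)$ with $A$ orthogonal, then directly from the definition
\begin{equation}\label{change}
f_1^*(Ap)=f^*(p)+\langle Ap,w\rangle,\qquad D(f_1)=AD(f).
\end{equation}

\begin{proposition}\label{legendre}
Let $B\times B'\to B$ be relatively metrically ergodic. Let $(E_b)$ be a convex family of flats over $B$, and let $c\mapsto F_c$ be a $G$-map from $B'$ to the convex $1$-Lipschitz functions on $X$, with the topology of pointwise convergence. Then $F_c=F_{c'}$ on $E_b$ for almost every $(b,c,c')$.
\end{proposition}

\begin{proof}
By \S\ref{families} we may take both maps Borel and strictly equivariant, and identify each $E_b$ with some $\R^k$ in a Borel way. Let $f_{b,c}$ be the restriction of $F_c$ to $E_b$. Passing from $f_{b,c}$ to $f_{gb,gc}$ is a change of coordinates as in \eqref{change}, \emph{where $A$ and $w$ depend only on $g$ and $b$}.

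Consequently the Hausdorff distance between $D(f_{b,c})$ and $D(f_{b,c'})$ is $G$-invariant. It is Borel, by the formula for the support function, and separable. By Lemma \ref{pseudo}, for $b$ in an invariant conull Borel set, $D(f_{b,c})$ has the same value $D_b$ for almost every $c$.

Let $P_b\colon\R^k\to D_b$ be the nearest point projection, and put
\begin{equation}\label{rho}
\rho_b(c,c')=\int_{|p|\leq1}\min\Big(1,\big|f_{b,c}^*(P_bp)-f_{b,c'}^*(P_bp)\big|\Big)\,dp.
\end{equation}
Here $dp$ is the uniform probability measure on the unit ball, and $|\infty-\infty|=0$. This pseudometric is Borel, and it is separable because convergence in measure is. It is $G$-invariant by \eqref{change}: the linear terms cancel, $P_{gb}A=AP_b$, and $A$ preserves $dp$. By Lemma \ref{pseudo} it vanishes almost everywhere.

Since $P_b$ maps the unit ball continuously onto $D_b$, for almost every $(b,c,c')$ the functions $f_{b,c}^*$ and $f_{b,c'}^*$ agree on a dense subset of $D_b=D(f_{b,c})=D(f_{b,c'})$. By continuity they agree on its relative interior, and \eqref{inversion} gives $f_{b,c}=f_{b,c'}$.
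\end{proof}

\begin{proof}[Proof of Theorem \ref{flats}]
Let $b\mapsto E_b$ be the given map, and let $q\in Q$. Apply Proposition \ref{legendre} with $B'=B$ and $F_c=d(\cdot,E_c)$. For almost every $b$, the function $c\mapsto d(\pi_bq,E_c)$ is then essentially constant. Since $X$ is separable, for almost every $b$ the point $\pi_bq$ lies in the support of the law of $c\mapsto\pi_cq\in E_c$. So the constant is $0$. As $\pi_bQ$ is dense in $E_b$, we get $E_b\subset E_c$ for almost every $(b,c)$. By symmetry, $E_b=E_c$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $X$ by the closed convex hull of an orbit. This hull is separable, it satisfies \eqref{Jung}, and its boundary is contained in $\bd X$. If there is no $G$-map $B\to\bd X$, Theorem \ref{AB} gives a $G$-map from $B$ to the set of flats. It is essentially constant by Theorem \ref{flats}, and its value is a $G$-invariant flat.
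\end{proof}

\appendix
\section{Boundary pairs}\label{pairs}

\begin{theorem}[\cite{BDL16}]
Let $G$ and $X$ be as in Theorem \ref{main}, and let $(B,B')$ be a boundary pair. Then both $B$ and $B'$ admit measurable $G$-maps to $\bd X$.
\end{theorem}

\begin{proof}
We may again take $X$ separable. By symmetry, it suffices to reach a contradiction when $B$ has no $G$-map to $\bd X$. Let $(E_b)$ be given by Theorem \ref{AB}.

Let $c\mapsto F_c\in L$ be a $G$-map on $B'$ with each $F_c$ convex, so that equivariance now holds only up to constants. Repeat the proof of Proposition \ref{legendre}, replacing $f^*_{b,c'}$ by $f^*_{b,c'}+t$ in \eqref{rho} and taking the infimum over $t\in\R$. If this infimum is zero and $D(f_{b,c})=D(f_{b,c'})=D_b$, it is attained, because both terms are finite for a set of $p$ of positive measure. So $F_c-F_{c'}$ is constant on $E_b$ for almost every $(b,c,c')$. Hence $\int F_c\,d\nu'(c)$ restricts to an invariant convex function on $(E_b)$, which must be constant. Therefore
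\begin{equation}\label{const}
F_c\text{ is constant on }E_b\text{ for almost every }(b,c).
\end{equation}
We conclude with parallel flats, as in \cite{BDL16}, using that a bounded convex function on a flat is constant.

Suppose first that $B'$ has no $G$-map to $\bd X$ either, and let $(E'_c)$ be given by Theorem \ref{AB}. By \eqref{const} for $F_c=d(\cdot,E'_c)$ and by the symmetric statement, the Hausdorff distance $d_H(E_b,E'_c)$ is almost always finite. So for $c,c'$ in some conull set, $d_H(E'_c,E'_{c'})$ is finite, and hence at most $d(\pi_{E'_c}o,\pi_{E'_{c'}}o)$. Lemma \ref{pseudo} therefore applies to $\min(1,d_H(E'_c,E'_{c'}))$. It yields an invariant flat, a contradiction.

Suppose now that $c\mapsto\xi_c\in\bd X$ is a $G$-map on $B'$, and let $F_c$ be the Busemann function of $\xi_c$. Fix $r\in\N$, and let $\sigma_cx$ be the point at distance $r$ from $x$ on the ray $[x,\xi_c)$. It is the only point $y$ with $d(x,y)\leq r$ and $F_c(y)\leq F_c(x)-r$. So when $F_c$ is constant on $E_b$, the restriction of $\sigma_c$ to $E_b$ preserves midpoints. For two such parameters $c,c'$, the function $x\mapsto d(\sigma_cx,\sigma_{c'}x)$ is bounded and convex on $E_b$, hence equal to its value at $\pi_bo$. In view of \eqref{const}, Lemma \ref{pseudo} applies to
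\[\rho_b(c,c')=\sup_{x\in E_b}d(\sigma_cx,\sigma_{c'}x).\]
Since $r$ is arbitrary, $\xi_c=\xi_{c'}$ almost everywhere. Thus $G$ fixes a point of $\bd X$, which gives a constant $G$-map $B\to\bd X$, again a contradiction.
\end{proof}

\end{document}
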